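\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ird}[1]{\int_{\R^d}{#1}\,dx}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\sD}{\mathsf D}
\newcommand{\bmm}{\mathbf m}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\title{A sharp entropy--entropy production inequality\\ for the Poisson--Nernst--Planck system with confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
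\maketitle

\begin{abstract}
We consider the Poisson--Nernst--Planck system with the harmonic confinement $\frac\mu2\,|x|^2$. In dimensions $2$ and $3$, X.~Li proved that the linearized operator has spectral gap $\mu$. We prove the corresponding global nonlinear statement, in every dimension $d\ge2$ and for every mass: the Fisher information is at least $2\,\mu$ times the relative free energy, with equality only for translates of the stationary state. The relative free energy of a solution is therefore bounded, at all times, by $e^{-2\mu t}$ times its initial value, and a sharp Talagrand inequality holds. The Coulomb energy is not displacement convex. As a substitute, we split an arbitrary density into layers which exert no force on the layers inside them, and estimate the electric field on each layer by a two-point minimum principle. We also study potentials with $D^2\phi\ge\kappa\,\mathrm{Id}$, for which Li conjectured that the spectral gap is at least $\kappa$. We prove this conjecture for radial potentials. For the model without diffusion, we prove the nonlinear inequalities with the sharp constant $\kappa$ and no symmetry assumption.
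\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model}

The density $n$ of a cloud of identical charges in $\R^d$, $d\ge2$, subject to diffusion, to Coulomb repulsion and to an external potential $\phi$, obeys the \emph{Poisson--Nernst--Planck system}
\begin{equation}\label{PNP}
\frac{\partial n}{\partial t}=\Delta n+\nabla\cdot\big(n\,\nabla(c+\phi)\big)\,,\qquad c=G_d*n\,,\qquad n(0,\cdot)=n_0\ge0\,,\qquad\ird{n_0}=M>0\,.
\end{equation}
Here $G_d(x)=g(|x|)$ where, with $\sigma:=|\mathbb S^{d-1}|$,
\[
g(r)=-\frac{\log r}{2\,\pi}\quad\mbox{if}\quad d=2\,,\qquad g(r)=\frac{r^{2-d}}{(d-2)\,\sigma}\quad\mbox{if}\quad d\ge3\,.
\]

\emph{Assumptions on the potential.} Our main concern is the harmonic potential $\phi(x)=\frac\mu2\,|x|^2$, $\mu>0$. More generally, we consider potentials such that, for some $\kappa>0$,
\begin{equation}\label{Conv}\tag{C$_\kappa$}
\phi\in\mathrm W^{2,\infty}_{\rm loc}(\R^d)\quad\mbox{and}\quad D^2\phi\ge\kappa\,\mathrm{Id}\quad\mbox{a.e.}
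\end{equation}

\emph{Free energy and stationary state.} Let $\cX$ be the set of bounded nonnegative functions with mass $M$ and finite second moment. For $n\in\cX$ and $c=G_d*n$, the entropy, the Coulomb energy and the \emph{free energy} are
\[
\cS[n]:=\ird{n\log n}\,,\qquad\cE[n]:=\frac12\ird{n\,c}\,,\qquad\cF[n]:=\cS[n]+\cE[n]+\ird{n\,\phi}\,.
\]
The \emph{Fisher information} is
\[
\cI[n]:=\ird{\big|2\,\nabla\sqrt n+\sqrt n\,\nabla(c+\phi)\big|^2}=\ird{n\,|\nabla(\log n+c+\phi)|^2}\,,
\]
with $\cI[n]=+\infty$ if $\sqrt n\notin\mathrm H^1_{\rm loc}(\R^d)$. The stationary state $n_\infty$ is the minimizer of $\cF$. The only properties of a solution of~\eqref{PNP} that we need are
\begin{equation}\label{Sol}
n(t)\in\cX\quad\forall\,t>0\,,\qquad\cF[n(t)]+\int_s^t\cI[n(\tau)]\,d\tau\le\cF[n(s)]<\infty\quad\forall\,t\ge s\ge0\,.
\end{equation}
For the harmonic potential and $d=2$ or $3$, they hold for all solutions with finite initial free energy in the sense of~\cite[Definition~2.8]{Li}.

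\emph{The linearized problem.} For $f\in\mathrm L^2(n_\infty\,dx)$ with $\ird{f\,n_\infty}=0$, let $G_f:=G_d*(f\,n_\infty)$ and $u_f:=f+G_f$. The second order expansions of $2\,\cF$ and $\cI$ at $n_\infty$ are given by
\[
Q_1[f]:=\ird{f^2\,n_\infty}+\ird{|\nabla G_f|^2}\,,\qquad Q_2[f]:=\ird{|\nabla u_f|^2\,n_\infty}\,.
\]
The spectral gap $\mathcal C_\star$ is the largest constant such that $Q_2\ge\mathcal C_\star\,Q_1$. The main theorem of Li~\cite{Li} states that $\mathcal C_\star=\mu$ for the harmonic potential if $d=2$ or $3$. In the concluding remarks of~\cite{Li}, it is conjectured that $\mathcal C_\star\ge\kappa$ whenever $D^2\phi\ge\kappa\,\mathrm{Id}$.

\subsection{Main results}

Our main result is that the constant of the linearized problem is also the constant of the nonlinear one.
\begin{thm}\label{Thm:Main}
Let $d\ge2$, $\mu>0$, $M>0$ and $\phi(x)=\frac\mu2\,|x|^2$. Then
\begin{equation}\label{EEP}
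\cI[n]\ge2\,\mu\,\big(\cF[n]-\cF[n_\infty]\big)\quad\forall\,n\in\cX\,.
\end{equation}
Equality holds if and only if $n=n_\infty(\cdot-a)$ for some $a\in\R^d$.
\end{thm}
Li's inequality $Q_2\ge\mu\,Q_1$ is the expansion of~\eqref{EEP} at $n_\infty$, and the formal limit of~\eqref{EEP} as $M\to0$ is the Gaussian logarithmic Sobolev inequality. In the next statement, $W_2^2(n,\tilde n)$ is the infimum of $\iint|x-y|^2\,d\pi$ over the measures $\pi$ with marginals $n$ and $\tilde n$.
\begin{cor}\label{Cor:Decay}
Under the assumptions of Theorem~\ref{Thm:Main}, we have
\begin{equation}\label{Tal}
\frac\mu2\,W_2^2(n,n_\infty)\le\cF[n]-\cF[n_\infty]\quad\forall\,n\in\cX\,,
\end{equation}
and any solution of~\eqref{PNP} with Properties~\eqref{Sol} satisfies
\begin{equation}\label{Decay}
\cF[n(t)]-\cF[n_\infty]\le e^{-2\mu t}\,\big(\cF[n_0]-\cF[n_\infty]\big)\quad\forall\,t\ge0\,.
\end{equation}
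Both inequalities are equalities along the solutions $n_\infty(\cdot-a\,e^{-\mu t})$.
\end{cor}
Our two other results concern general convex potentials. The first one proves Li's conjecture for radial potentials, in the stronger form of a Brascamp--Lieb inequality. The perturbation $f$ need not be radial.
\begin{thm}\label{Thm:Radial}
Let $d\ge2$, $M>0$, and let $\phi$ be a radial potential satisfying~\eqref{Conv}. For any $f\in\mathrm L^2(n_\infty\,dx)$ such that $\ird{f\,n_\infty}=0$ and $u_f\in\mathrm H^1_{\rm loc}(\R^d)$,
\begin{equation}\label{BL}
Q_1[f]\le\ird{(D^2\phi)^{-1}\,\nabla u_f\cdot\nabla u_f\;n_\infty}\,.
\end{equation}
In particular, $\mathcal C_\star\ge\kappa$.
\end{thm}
The second one is nonlinear and requires no symmetry, but it deals with the model in which the term $\Delta n$ is dropped from~\eqref{PNP}. Let $n_*$ be the minimizer of $\cF_0[n]:=\cE[n]+\ird{n\,\phi}$ with mass $M$.
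\begin{thm}\label{Thm:Zero}
Let $d\ge2$, $M>0$, and let $\phi$ be any potential satisfying~\eqref{Conv}. Then
\begin{equation}\label{Zero}
\frac\kappa2\,W_2^2(n,n_*)\le\cF_0[n]-\cF_0[n_*]\le\frac1{2\,\kappa}\ird{n\,|\nabla(c+\phi)|^2}\quad\forall\,n\in\cX\,.
\end{equation}
Both inequalities are equalities if $\phi(x)=\frac\kappa2\,|x|^2$ and $n$ is a translate of $n_*$.
\end{thm}
We do not prove the conjecture of~\cite{Li} in full: the case of a non-radial potential with diffusion remains open.

\subsection{Strategy of proof}

For the harmonic potential, $\cI-2\,\mu\,\cF$ is the sum of local terms, which do not increase under symmetric decreasing rearrangement, and of the non-local quantity
\[
\ird{n\,|\nabla c|^2}-2\,\mu\,(d-1)\,\cE[n]\,.
\]
If $n$ is radial, Newton's theorem expresses this quantity in terms of the radius of the ball which carries the mass $m$, for $0<m<M$. We look for a replacement of these balls when $n$ is arbitrary.

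By solving a sequence of obstacle problems, we obtain nested compact sets $K_j$ such that the charge located outside $K_j$ creates no field on $K_j$. The Coulomb energy can be read off the capacities of these sets, and $n$ is approximated by a superposition of their equilibrium measures (Proposition~\ref{Prop:Layers}). We then show that the average strength of the field on $K_j$ is at least that of a ball with the same charge and the same capacity (Lemma~\ref{Lem:Field}). The isocapacitary inequality relates these capacities to the rearrangement of $n$. What is left is a one-dimensional problem, which is solved by monotone transport.

Lemma~\ref{Lem:Field} in fact compares $K_j$ with an arbitrary compact set. This shows that the Coulomb energy lies above its tangent along a suitable coupling (Proposition~\ref{Prop:Tangent}), and Theorem~\ref{Thm:Zero} follows. The proof of Theorem~\ref{Thm:Radial} is independent. It uses the duality criterion and the chiral fluxes of~\cite{Li}. The argument given there relies on the monotonicity of $n_\infty$, which may fail for a general radial potential, and we replace it by a sum of squares.

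\subsection{Related results}

Two nonlinear estimates are proved in~\cite{Li} for the harmonic potential, with $d=2$ or $3$. One has the rate $e^{-2\mu t}$, in a weighted $\mathrm L^2$ norm, with a non-explicit prefactor and for initial data in $\mathrm L^2(n_\infty^{-1}dx)$. The other one~\cite[Proposition~2.15]{Li} applies to data with finite free energy, but it starts after a waiting time and its rate tends to $0$ as $M\to+\infty$. Inequalities such as~\eqref{EEP} are classical for displacement convex interaction energies~\cite{CMV}. This mechanism applies to the logarithmic energy on the real line, see~\cite{LP} and references therein, but not to the Coulomb energy if $d\ge2$. In that case, transport inequalities for $\cF_0$ with the distance $W_1$ are proved in~\cite{CHM}, and algebraic rates of convergence for the model without diffusion and with radial confinement are obtained in~\cite{ST}.

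There has been much recent progress on the underlying particle systems. Chafa\"i~\cite{Chafai} and Suzuki~\cite{Suzuki} found the optimal Poincar\'e constant of the Ginibre ensemble for symmetric observables, using a $\bar\partial$ estimate. The argument of~\cite{Chafai} allows for rotationally invariant plurisubharmonic perturbations of the potential, so that it is a particle counterpart, at another temperature, of the bound $\mathcal C_\star\ge\kappa$ of Theorem~\ref{Thm:Radial} for $d=2$. In the scaling which corresponds to~\eqref{PNP}, spectral gaps uniform in the number of particles are obtained in~\cite{BM} at small coupling. Rosenzweig~\cite{Rosenzweig} proved a uniform logarithmic Sobolev inequality for $d=2$, harmonic confinement and any coupling, with a constant which depends on the coupling and is not claimed to be optimal. See~\cite{GLNW} for the torus. Our results only concern the mean-field problem. We are not aware of an earlier proof of~\eqref{EEP}, even with $2\,\mu$ replaced by a smaller constant independent of $M$.

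Our two main tools have ancestors in potential theory. Proposition~\ref{Prop:Layers} is a discrete, multi-dimensional form of the formula of Buyarov and Rakhmanov~\cite{BR}, which writes an equilibrium measure in an external field as an integral of Robin measures. See~\cite{HM} for the planar theory and its relation to Laplacian growth. In Lemma~\ref{Lem:Field}, we compare points at which two capacitary potentials take the same value. This idea comes from the Brunn--Minkowski inequality for capacity, due to Borell~\cite{Borell} for convex bodies and to Akman~\cite{Akman} for compact sets. When one of the two sets is a ball, the lemma is closely related to the subharmonicity of powers of harmonic gradients~\cite{SW}.

\subsection{Outline}

Section~\ref{Sec:Layers} contains the decomposition into layers and the estimate of the field. Theorems~\ref{Thm:Main} and~\ref{Thm:Zero} are proved in Section~\ref{Sec:EEP}, Theorem~\ref{Thm:Radial} in Section~\ref{Sec:Radial}, and Corollary~\ref{Cor:Decay} in Section~\ref{Sec:LargeTime}.

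\section{Equilibrium measures and the electric field}\label{Sec:Layers}

\subsection{Minimizers of the free energy}

We first recall some standard facts. If $n\in\cX$, then $\cS[n]$ and $\cE[n]$ are finite, $c\in C^1\cap\mathrm W^{2,p}_{\rm loc}(\R^d)$ for any $p<\infty$, and $\|\nabla c\|_{\mathrm L^\infty}\le C_d\,\|n\|_{\mathrm L^1}^{1/d}\,\|n\|_{\mathrm L^\infty}^{1-1/d}$. Symmetrizing the double integral gives the virial identity
\begin{equation}\label{Virial}
-\ird{n\,x\cdot\nabla c}=(d-2)\,\cE[n]+v\,,\qquad v:=\frac{M^2}{4\,\pi}\ \mbox{ if }\ d=2\,,\quad v:=0\ \mbox{ if }\ d\ge3\,.
\end{equation}
If $\phi$ is locally Lipschitz and grows at least quadratically, then $\cF$ has a unique minimizer $n_\infty$ with mass $M$. It belongs to $\cX$, it is positive, and $\log n_\infty+c_\infty+\phi$ is constant, where $c_\infty:=G_d*n_\infty$. It is radial if $\phi$ is radial. By the Csisz\'ar--Kullback inequality,
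\begin{equation}\label{CK}
\cF[n]-\cF[n_\infty]=\ird{n\log\frac n{n_\infty}}+\frac12\,\|\nabla c-\nabla c_\infty\|_{\mathrm L^2}^2\ge\frac{\|n-n_\infty\|_{\mathrm L^1}^2}{2\,M}\,.
\end{equation}
Under~\eqref{Conv}, the minimizer $n_*$ of $\cF_0$ is a bounded function with compact support, and $G_d*n_*+\phi$ achieves its minimum at every point of this support. We refer to~\cite[Chapter~2]{Serfaty} and~\cite[Section~2]{Li}.

\subsection{Equilibrium measures}

Let $\sD(\eta):=\iint G_d(x-y)\,d\eta(x)\,d\eta(y)$, and let $K\subset\R^d$ be a compact set with positive Lebesgue measure. Its \emph{equilibrium measure} $\omega_K$ is the probability measure on $K$ which minimizes $\sD$. We define its \emph{capacity radius} $\rad K$ by $\sD(\omega_K)=g(\rad K)$, so that $\rad\overline{B_r}=r$. We use the following classical properties~\cite{Landkof,PS}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $G_d*\omega_K\le g(\rad K)$ on $\R^d$, with equality on $K$ outside of a polar set, hence a.e.\ on $K$.
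\item\label{P2} If $|K|\ge|B_r|$, then $\rad K\ge r$ (isocapacitary inequality).
\item\label{P3} If $\eta$ is the difference of two compactly supported probability measures with finite energies, then $\sD(\eta)\ge0$ and $|\int\zeta\,d\eta|\le\|\nabla\zeta\|_{\mathrm L^2}\,\sD(\eta)^{1/2}$ for any $\zeta\in C_c^\infty(\R^d)$.
\item\label{P4} The closed $\varepsilon$-neighbourhood $K^\varepsilon$ of $K$ is regular for the exterior Dirichlet problem. As $\varepsilon\to0_+$, $\rad K^\varepsilon\to\rad K$ and $\omega_{K^\varepsilon}\to\omega_K$ weakly.
\item\label{P5} Let $K$ be regular and let $\Omega$ be the unbounded component of $\R^d\setminus K$. Then $G_d*\omega_K$ is continuous and equal to $g(\rad K)$ on $K$. Any $a\in C(\partial\Omega)$ has an extension $A\in C(\overline\Omega)$ which is harmonic in $\Omega$ and satisfies $(|x|/\rad K)^{d-2}\,A(x)\to\int a\,d\omega_K$ as $|x|\to+\infty$.
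\end{enumerate}

\subsection{Decomposition of a density into layers}

\begin{lem}\label{Lem:Peel}
Let $n\ge0$ be bounded with compact support, and let $0<\delta<\ird n$. There is a compact set $K$ such that $\nu:=n\,\mathbf 1_{\R^d\setminus K}$ has mass $\delta$ and $G_d*\nu$ achieves its maximum over $\R^d$ at every point of $K$.
\end{lem}
\begin{proof}
The set of the functions $\nu$ with mass $\delta$ such that $0\le\nu\le n$ is convex and weakly compact in $\mathrm L^2(\R^d)$, and $\cE$ is weakly continuous on it. Let $\nu$ be a minimizer and $u:=G_d*\nu$. Then $\nu$ also minimizes the linear functional $\tilde\nu\mapsto\ird{u\,\tilde\nu}$ on this set. Hence there is $\gamma\in\R$ such that $\nu=n$ a.e.\ on $\{u<\gamma\}$ and $\nu=0$ a.e.\ on $\{u>\gamma\}$.

If $d=2$, then $u\to-\infty$ at infinity. If $d\ge3$, then $u\to0$ at infinity, and $\gamma>0$ because $u>0$ and $\nu\neq0$. In both cases, $\{u\ge\gamma\}$ is compact. Since $u$ is harmonic in the bounded open set $\{u>\gamma\}$, this set is empty by the maximum principle. Let $K:=\{u=\gamma\}$. As $u\in\mathrm W^{2,p}_{\rm loc}(\R^d)$, we have $\nu=-\Delta u=0$ a.e.\ on $K$, while $\nu=n$ a.e.\ outside of $K$.
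\end{proof}

\begin{prop}\label{Prop:Layers}
Let $n\in\cX$ have compact support and let $c=G_d*n$. For any integer $N\ge2$, let $\delta:=M/N$ and $m_j:=j\,\delta$. There are compact sets $K_1\subset\dots\subset K_N=\operatorname{supp}n$, depending on $N$, with $\int_{K_j}n\,dx=m_j$ and such that:
\begin{enumerate}[label=(\roman*)]
\item $\nabla G_d*(n\,\mathbf 1_{K_j})=\nabla c$ on $K_j$, for any $j$;
\item $\delta\sum_{j=1}^N\int\zeta\,d\omega_{K_j}\to\ird{\zeta\,n}$ as $N\to+\infty$, for any $\zeta\in C(\R^d)$;
\item $\delta\sum_{j=1}^Nm_j\,g(\rad K_j)\to\cE[n]$ as $N\to+\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: construction.} Given $K_j$ with $j\ge2$, we apply Lemma~\ref{Lem:Peel} to $n\,\mathbf 1_{K_j}$ and set $K_{j-1}:=K\cap K_j$. With $K_0:=\emptyset$, the functions $\rho_j:=\delta^{-1}\,n\,\mathbf 1_{K_j\setminus K_{j-1}}$ are probability densities and $n=\delta\sum_j\rho_j$. For $j\ge2$, the $C^1$ function $G_d*\rho_j$ is equal to its maximum $\gamma_j$ on $K_{j-1}$, so that its gradient vanishes there. Since the sets are nested, this proves~(i).

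\emph{Step 2: a telescoping estimate.} Let $\omega_j:=\omega_{K_j}$ and $g_j:=g(\rad K_j)$. For $j\ge2$, the minimality of $\omega_j$ and~\ref{P1} give
\begin{equation}\label{Chain}
g_j\le\sD(\rho_j)\le\gamma_j=\int G_d*\rho_j\,d\omega_{j-1}=\ird{\rho_j\;G_d*\omega_{j-1}}\le g_{j-1}\,.
\end{equation}
The number $g_N$ does not depend on $N$. Since $|K_1|\ge\delta/\|n\|_{\mathrm L^\infty}$, we know from~\ref{P2} that $g_1\le g(C\,\delta^{1/d})$ for some $C>0$ independent of $N$. Hence, as $N\to+\infty$,
\begin{equation}\label{Small}
\delta\,\max_j|g_j|\to0\quad\mbox{and}\quad\varepsilon_N:=\delta\sum_{j=2}^N(g_{j-1}-g_j)=\delta\,(g_1-g_N)\to0\,.
\end{equation}

\emph{Step 3: passing to the limit.} By~\ref{P1} and~\eqref{Chain}, $\sD(\rho_j-\omega_j)=\sD(\rho_j)-g_j\le g_{j-1}-g_j$ for $j\ge2$. For $\zeta\in C_c^\infty(\R^d)$, we deduce from~\ref{P3} and the Cauchy--Schwarz inequality that
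\[
\Big|\ird{\zeta\,n}-\delta\sum_{j=1}^N\int\zeta\,d\omega_j\Big|\le2\,\delta\,\|\zeta\|_{\mathrm L^\infty}+\sqrt{M\,\varepsilon_N}\;\|\nabla\zeta\|_{\mathrm L^2}\,.
\]
This gives~(ii), by uniform approximation on $\operatorname{supp}n$. Finally,
\[
\cE[n]=\cE[n\,\mathbf 1_{K_1}]+\delta\sum_{j=2}^N\Big(m_{j-1}\,\gamma_j+\frac\delta2\,\sD(\rho_j)\Big)\,.
\]
The first term tends to $0$, because $G_d(x-y)\,n(x)\,n(y)$ is integrable. By~\eqref{Chain}, replacing $\gamma_j$ and $\sD(\rho_j)$ by $g_j$ changes the second term by at most $M\,\varepsilon_N$. Then~(iii) follows from~\eqref{Small}.
\end{proof}

\subsection{An estimate of the electric field}

\begin{lem}\label{Lem:Field}
Let $K$, $K'\subset\R^d$ be compact sets with positive measures, $r:=\rad K$ and $r':=\rad K'$. Let $\rho\ge0$ be a bounded function with mass $m$ which vanishes outside of $K$, and let $E:=-\nabla G_d*\rho$. If $a$, $b\in C(\R^d)$ satisfy $a(x)+b(y)\ge E(x)\cdot y$ on $K\times K'$, then
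\begin{equation}\label{TwoSets}
\int a\,d\omega_K+\int b\,d\omega_{K'}\ge\frac{m\,r'}{\sigma\,r^{d-1}}\,.
\end{equation}
In particular, with $K'=\overline{B_1}$, $a=|E|$ and $b=0$,
\begin{equation}\label{OneSet}
\int|E|\,d\omega_K\ge\frac m{\sigma\,r^{d-1}}\,.
\end{equation}
\end{lem}
\begin{proof}
If we add an arbitrary positive constant to $a$, the assumption holds on $K^\varepsilon\times(K')^\varepsilon$ for $\varepsilon$ small. By~\ref{P4}, we may therefore assume that $K$ and $K'$ are regular. Let $\Omega$, $\Omega'$ be the unbounded components of their complements, and let $A$, $B$ be the harmonic extensions of $a$, $b$ given by~\ref{P5}. On $\overline\Omega$ and $\overline{\Omega'}$ respectively, we define
\[
U:=g(1)+r^{d-2}\,\big(G_d*\omega_K-g(r)\big)\,,\qquad V:=g(1)+(r')^{d-2}\,\big(G_d*\omega_{K'}-g(r')\big)\,.
\]
These functions are equal to $g(1)$ on the boundary, and they are harmonic and smaller than $g(1)$ in the interior. For $\tau\ge1$, let
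\[
\Sigma_\tau:=\big\{(x,y)\in\overline\Omega\times\overline{\Omega'}\,:\,U(x)=V(y)=g(\tau)\big\}\,.
\]
This set is compact and nonempty. By the behaviour of the potentials at infinity,
\begin{equation}\label{Asymp}
|x|\sim r\,\tau\quad\mbox{and}\quad|y|\sim r'\,\tau\quad\mbox{uniformly on }\Sigma_\tau\,,\quad\mbox{as}\quad\tau\to+\infty\,.
\end{equation}
We set
\[
\Phi(x,y):=A(x)+B(y)-E(x)\cdot y\,,\qquad\psi(\tau):=\min_{\Sigma_\tau}\Phi\,.
\]
Since $\Sigma_1\subset K\times K'$, we have $\psi(1)\ge0$. We shall prove that $\psi\ge0$ on $[1,\infty)$.

\emph{Step 1: choice of an isometry.} Let $W$ be a symmetric matrix with zero trace, and let $\xi$, $\xi'$ be unit vectors. We claim that there is an orthogonal matrix $O$ such that $O\,\xi=\xi'$ and $\tr(W\,O)\ge0$. Let $\Pi$ be a plane which contains $\xi$ and $\xi'$, and let $t$ be the trace of the compression of $W$ to $\Pi$. Let $O_\pm$ act on $\Pi$ as the rotation, of angle $\vartheta$, which maps $\xi$ to $\xi'$, and on $\Pi^\perp$ as $\pm\,\mathrm{Id}$. Then $\tr(W\,O_\pm)=t\,(\cos\vartheta\mp1)$, and one of these two numbers is nonnegative. If $d=2$, both are equal to $0$.

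\emph{Step 2: a minimum principle.} Let $1<\tau<T$ and $\lambda\in\R$. We claim that
\begin{equation}\label{MinPrinciple}
\psi(\tau)+\lambda\,g(\tau)\ge\min\big\{\psi(1)+\lambda\,g(1)\,,\;\psi(T)+\lambda\,g(T)\big\}\,.
\end{equation}
Consider the bounded open set $\mathcal Q:=\{x\in\Omega:U>g(T)\}\times\{y\in\Omega':V>g(T)\}$ and, for $k\ge1$,
\[
\Phi_k(x,y):=\Phi(x,y)+\lambda\,U(x)+k\,\big(U(x)-V(y)\big)^2-\frac{|x|^2+|y|^2}k\,.
\]
Fix $(x,y)\in\mathcal Q$. In $\Omega$, $E$ is the gradient of a harmonic function, so that $DE(x)$ is symmetric with zero trace. We can find $\alpha$, $\alpha'\ge0$ with $\alpha^2+\alpha'^2=1$ and an orthogonal matrix $O$ such that
\[
\alpha\,O\,\nabla U(x)=\alpha'\,\nabla V(y)\quad\mbox{and}\quad\tr\big(DE(x)\,O\big)\ge0\,.
\]
This follows from Step~1 if both gradients are nonzero. Otherwise we take $O=\mathrm{Id}$ and $(\alpha,\alpha')=(1,0)$ or $(0,1)$. The function $z\mapsto U(x+\alpha\,z)-V(y+\alpha'\,O\,z)$ is harmonic and has a critical point at $z=0$, so that the Laplacian of its square vanishes at $z=0$. Since $A$, $B$, $U$ and the components of $E$ are harmonic, we obtain
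\[
\Delta_z\big[\Phi_k(x+\alpha\,z,\,y+\alpha'\,O\,z)\big]_{|z=0}=-\,2\,\alpha\,\alpha'\,\tr\big(DE(x)\,O\big)-\frac{2\,d}k<0\,.
\]
Hence $\Phi_k$ has no local minimum in $\mathcal Q$, and its minimum on $\overline{\mathcal Q}$ is achieved at some $(x_k,y_k)\in\partial\mathcal Q$. Since $\Sigma_\tau\subset\mathcal Q$, we have $\Phi_k(x_k,y_k)\le\psi(\tau)+\lambda\,g(\tau)$, which forces $U(x_k)-V(y_k)\to0$ as $k\to+\infty$. A limit point $(\bar x,\bar y)$ belongs to $\partial\mathcal Q$ and satisfies $U(\bar x)=V(\bar y)$, so that it lies in $\Sigma_1\cup\Sigma_T$. It also satisfies $\Phi(\bar x,\bar y)+\lambda\,U(\bar x)\le\psi(\tau)+\lambda\,g(\tau)$. This proves~\eqref{MinPrinciple}.

\emph{Step 3: behaviour at infinity.} We choose $\lambda$ such that the two terms in the right-hand side of~\eqref{MinPrinciple} are equal, and get
\[
\psi(\tau)\ge(1-\theta)\,\psi(1)+\theta\,\psi(T)\ge\theta\,\psi(T)\,,\qquad\theta:=\frac{g(1)-g(\tau)}{g(1)-g(T)}\in(0,1)\,.
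\]
We have $E(x)=m\,x/(\sigma\,|x|^d)+O(|x|^{-d})$ at infinity, so that $\psi(T)=O(T^{2-d})$ by~\ref{P5} and~\eqref{Asymp}. Let $T\to+\infty$. If $d\ge3$, then $\psi(T)\to0$. If $d=2$, then $\psi(T)$ is bounded and $\theta\to0$. In both cases, we conclude that $\psi(\tau)\ge0$.

For $\tau$ large, there is a point $(x,y)\in\Sigma_\tau$ such that $x$ and $y$ belong to the same half-line issued from the origin. Using again~\ref{P5} and~\eqref{Asymp}, we find that
\[
0\le\tau^{d-2}\,\Phi(x,y)\to\int a\,d\omega_K+\int b\,d\omega_{K'}-\frac{m\,r'}{\sigma\,r^{d-1}}\quad\mbox{as}\quad\tau\to+\infty\,.\qedhere
\]
\end{proof}

\section{Entropy--entropy production inequalities}\label{Sec:EEP}

\subsection{A lower bound for the non-local terms}

For $n\in\cX$, let $n^\sharp$ be the symmetric decreasing rearrangement of $n$, and let $\varrho(m)$ be the radius of the smallest centered ball on which $n^\sharp$ has mass $m$. Given $\mu>0$, we define
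\[
e(m,r):=\frac m{\sigma\,r^{d-1}}\,,\qquad H(m,r):=e(m,r)^2-2\,\mu\,(d-1)\,m\,g(r)\,.
\]
Since $\partial_rH=2\,(d-1)\,e\,(\mu-e/r)$, the minimum of $H(m,\cdot)$ on $(0,\infty)$ is achieved at $\varrho_0(m):=\big(m/(\sigma\mu)\big)^{1/d}$, and its minimum on $[\varrho(m),\infty)$ is achieved at
\[
\bar\varrho(m):=\max\{\varrho(m),\varrho_0(m)\}\,.
\]
\begin{prop}\label{Prop:NonLocal}
For any $n\in\cX$ and $\mu>0$,
\begin{equation}\label{NonLocal}
\ird{n\,|\nabla c|^2}-2\,\mu\,(d-1)\,\cE[n]\ge\int_0^MH\big(m,\bar\varrho(m)\big)\,dm\,.
\end{equation}
\end{prop}
\begin{proof}
For $k$ large, let $n_k:=n\,\mathbf 1_{B_k}$, with mass $M_k>0$ and potential $c_k$. We apply Proposition~\ref{Prop:Layers} to $n_k$, with $M_k$ in place of $M$, and write $r_j:=\rad K_j$. Since $\int_{K_j}n\,dx\ge m_j$, the Hardy--Littlewood inequality gives $|K_j|\ge|B_{\varrho(m_j)}|$, and $r_j\ge\varrho(m_j)$ by~\ref{P2}. By Proposition~\ref{Prop:Layers}~(i), Estimate~\eqref{OneSet} with $\rho=n_k\,\mathbf 1_{K_j}$, and the Cauchy--Schwarz inequality,
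\[
\int|\nabla c_k|^2\,d\omega_{K_j}-2\,\mu\,(d-1)\,m_j\,g(r_j)\ge H(m_j,r_j)\ge H\big(m_j,\bar\varrho(m_j)\big)\,.
\]
The function $m\mapsto H(m,\bar\varrho(m))$ is continuous on $(0,M_k]$. It tends to $0$ as $m\to0_+$, because $\bar\varrho$ is bounded on this interval and $\bar\varrho\ge\varrho_0$. We multiply by $\delta$, sum over $j$ and let $N\to+\infty$. By Proposition~\ref{Prop:Layers}~(ii)--(iii) and the convergence of Riemann sums,
\[
\ird{n_k\,|\nabla c_k|^2}-2\,\mu\,(d-1)\,\cE[n_k]\ge\int_0^{M_k}H\big(m,\bar\varrho(m)\big)\,dm\,.
\]
As $k\to+\infty$, $\nabla c_k\to\nabla c$ uniformly and $\cE[n_k]\to\cE[n]$. The right-hand side converges by monotone convergence, since the integrand is bounded from below by the bounded function $H(m,\varrho_0(m))$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
We may assume that $\cI[n]<\infty$. Then $\sqrt n\in\mathrm H^1(\R^d)$, because $\sqrt n\,(\nabla c+\mu\,x)\in\mathrm L^2(\R^d)$.

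\emph{Step 1: expansion of the square.} Since $(1+|x|)\,|\nabla n|$ is integrable and $\nabla c$ is bounded, integrations by parts give $\ird{\nabla n\cdot\nabla c}=\ird{n^2}$ and $\ird{x\cdot\nabla n}=-\,d\,M$. With~\eqref{Virial}, we obtain
\begin{multline}\label{Expand}
\cI[n]-2\,\mu\,\cF[n]=4\ird{|\nabla\sqrt n|^2}+2\ird{n^2}-2\,\mu\,\big(\cS[n]+d\,M+v\big)\\
+\ird{n\,|\nabla c|^2}-2\,\mu\,(d-1)\,\cE[n]\,.
\end{multline}

\emph{Step 2: rearrangement.} By the P\'olya--Szeg\H o inequality,
\[
\mathcal P:=4\ird{|\nabla\sqrt n|^2}-4\ird{\big|\nabla\sqrt{n^\sharp}\big|^2}\ge0\,.
\]
As a function of $r=|x|$, $n^\sharp$ is locally absolutely continuous on $(0,\infty)$. It is positive exactly on an interval $(0,r_+)$ with $r_+\le+\infty$, and it tends to $0$ as $r\to r_+$. Let $\beta:=-(n^\sharp)'/n^\sharp\ge0$ on this interval. We use $m=m(r):=\int_{B_r}n^\sharp\,dx\in(0,M)$ as a variable, so that $r=\varrho(m)$. By the first integration by parts of Step~1 applied to $n^\sharp$, and by Newton's theorem,
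\[
\ird{n^2}=\ird{(n^\sharp)^2}=\int_0^M\beta\,e(m,\varrho)\,dm\ge\int_0^M\beta\,e(m,\bar\varrho)\,dm\,.
\]
Moreover, $4\ird{|\nabla\sqrt{n^\sharp}|^2}=\int_0^M\beta^2\,dm$. Inserting these relations and~\eqref{NonLocal} in~\eqref{Expand}, we get
\begin{equation}\label{OneD}
\cI[n]-2\,\mu\,\cF[n]\ge\mathcal P-2\,\mu\,\big(\cS[n]+d\,M+v\big)+\int_0^M\Big[\big(\beta+e(m,\bar\varrho)\big)^2-2\,\mu\,(d-1)\,m\,g(\bar\varrho)\Big]\,dm\,.
\end{equation}

\emph{Step 3: comparison with the stationary state.} Let $R=R(m)$ be defined by $\int_{B_R}n_\infty\,dx=m$. The function $r\mapsto R\,e(m,r)-(d-1)\,m\,g(r)$ has derivative $(d-1)\,e(m,r)\,(1-R/r)$, so that it is minimal at $r=R$. Together with $z^2\ge2\,\mu\,R\,z-\mu^2R^2$, this shows that the integrand in~\eqref{OneD} is bounded from below by
\[
2\,\mu\,R\,\beta-\mu^2R^2+2\,\mu\,\big(R\,e(m,R)-(d-1)\,m\,g(R)\big)\,.
\]
Since $n_\infty$ is radial, Newton's theorem and~\eqref{Virial} give
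\[
\int_0^MR^2\,dm=\ird{|x|^2\,n_\infty}\,,\quad\int_0^Mm\,g(R)\,dm=\cE[n_\infty]\,,\quad\int_0^MR\,e(m,R)\,dm=(d-2)\,\cE[n_\infty]+v\,.
\]
Collecting terms, we find that
\begin{equation}\label{Deficit}
\cI[n]-2\,\mu\,\big(\cF[n]-\cF[n_\infty]\big)\ge\mathcal P+2\,\mu\,\mathcal T\,,\qquad\mathcal T:=\int_0^MR\,\beta\,dm-d\,M-\cS[n]+\cS[n_\infty]\,.
\end{equation}

\emph{Step 4: monotone transport.} We prove that $\mathcal T\ge0$ as in the transport proof of the logarithmic Sobolev inequality~\cite{Cordero}. The map $T(r):=R(m(r))$ is increasing and of class $C^1$ on $(0,r_+)$, with $T(0_+)=0$ and
\[
n^\sharp(r)=n_\infty\big(T(r)\big)\,T'(r)\,\big(T(r)/r\big)^{d-1}\,.
\]
We write $T(r)\,r^{d-1}=\int_0^r\big(T(s)\,s^{d-1}\big)'\,ds$ and use Tonelli's theorem to obtain
\[
\int_0^MR\,\beta\,dm=-\,\sigma\int_0^{r_+}(n^\sharp)'\,T\,r^{d-1}\,dr=\sigma\int_0^{r_+}\Big(T'+(d-1)\,\frac Tr\Big)\,n^\sharp\,r^{d-1}\,dr\,.
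\]
Let $L(z):=z-1-\log z\ge0$. Since $\cS[n]=\cS[n^\sharp]$, the last two identities give
\[
\mathcal T=\sigma\int_0^{r_+}\big(L(T')+(d-1)\,L(T/r)\big)\,n^\sharp\,r^{d-1}\,dr\ge0\,.
\]
This completes the proof of~\eqref{EEP}.

\emph{Step 5: equality case.} If $n=n_\infty(\cdot-a)$, both sides of~\eqref{EEP} are equal to $\mu^2\,M\,|a|^2$. Conversely, equality in~\eqref{EEP} implies $\mathcal P=\mathcal T=0$ by~\eqref{Deficit}. From $\mathcal T=0$ we get $T(r)=r$, that is, $n^\sharp=n_\infty$. By the theorem of Brothers and Ziemer~\cite{BZ}, $\mathcal P=0$ implies that $n$ is a translate of $n^\sharp$, provided that the set $\{\nabla n^\sharp=0\}\cap\{0<n^\sharp<\sup n^\sharp\}$ has zero measure. To check this condition, we use $\Delta\log n_\infty=n_\infty-d\,\mu$. At a maximum point of the smooth function $n_\infty$, this equation gives $\sup n_\infty\le d\,\mu$. On the set $\{\nabla n_\infty=0\}$, we have $\Delta\log n_\infty=0$ a.e., hence $n_\infty=d\,\mu\ge\sup n_\infty$ a.e.
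\end{proof}

\subsection{General convex potentials without diffusion}

The next result plays the role of displacement convexity. The coupling $\pi$ is not claimed to be optimal for $W_2$.
\begin{prop}\label{Prop:Tangent}
Let $n$, $\tilde n\in\cX$ have compact supports, and let $c=G_d*n$. There is a nonnegative measure $\pi$ with marginals $n$ and $\tilde n$ such that
\[
\cE[\tilde n]\ge\cE[n]+\iint\nabla c(x)\cdot(y-x)\,d\pi(x,y)\,.
\]
\end{prop}
\begin{proof}
Let $E:=-\nabla c$, and let $\pi$ maximize $\iint E(x)\cdot y\,d\pi$ among the measures with marginals $n$ and $\tilde n$. By Kantorovich duality, the maximum is equal to the infimum of $\ird{a\,n}+\ird{b\,\tilde n}$ over all continuous functions $a$, $b$ such that $a(x)+b(y)\ge E(x)\cdot y$ on $\operatorname{supp}n\times\operatorname{supp}\tilde n$. Let us fix such a pair.

We apply Proposition~\ref{Prop:Layers} to $n$ and to $\tilde n$ with the same $N$, and obtain sets $K_j$ and $\tilde K_j$ with capacity radii $r_j$ and $\tilde r_j$. On $K_j$, $E$ is the field created by $n\,\mathbf 1_{K_j}$. By~\eqref{TwoSets} and the convexity of $g$,
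\[
\int a\,d\omega_{K_j}+\int b\,d\omega_{\tilde K_j}\ge\frac{m_j\,\tilde r_j}{\sigma\,r_j^{d-1}}\ge m_j\,g(r_j)-m_j\,g(\tilde r_j)+\frac{m_j}{\sigma\,r_j^{d-2}}\,.
\]
The last term is $(d-2)\,m_j\,g(r_j)$ if $d\ge3$, and $m_j/(2\pi)$ if $d=2$. We multiply by $\delta$, sum over $j$, let $N\to+\infty$ and take the infimum over $(a,b)$. This gives
\[
\iint E(x)\cdot y\,d\pi\ge\cE[n]-\cE[\tilde n]+(d-2)\,\cE[n]+v\,,
\]
and $(d-2)\,\cE[n]+v=\iint E(x)\cdot x\,d\pi$ by~\eqref{Virial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Zero}]
With the notations of Proposition~\ref{Prop:Tangent}, Assumption~\eqref{Conv} gives
\begin{equation}\label{HWI}
\cF_0[\tilde n]\ge\cF_0[n]+\iint\Big(\nabla(c+\phi)(x)\cdot(y-x)+\frac\kappa2\,|y-x|^2\Big)\,d\pi\,.
\end{equation}
Assume first that $n$ has compact support. The integrand is at least $-|\nabla(c+\phi)(x)|^2/(2\,\kappa)$, so that the choice $\tilde n=n_*$ proves the second inequality in~\eqref{Zero}. The first one follows from~\eqref{HWI} applied to the pair $(n_*,n)$, because $\nabla(G_d*n_*+\phi)=0$ on $\operatorname{supp}n_*$.

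For a general $n\in\cX$, we apply~\eqref{Zero} to $n_k:=\lambda_k\,n\,\mathbf 1_{B_k}$, where $\lambda_k\to1$ restores the mass. As $k\to+\infty$, we have $W_2(n_k,n)\to0$, $\cE[n_k]\to\cE[n]$, and the fields converge uniformly. Using also monotone convergence for the terms which involve $\phi$, we can pass to the limit. Finally, if $\phi=\frac\kappa2\,|x|^2$ and $n=n_*(\cdot-a)$, the three members of~\eqref{Zero} are equal to $\frac\kappa2\,M\,|a|^2$.
\end{proof}

\section{Coercivity of the quadratic forms for radial potentials}\label{Sec:Radial}

In this section, $\phi$ is radial and satisfies~\eqref{Conv}. We write $n$ for $n_\infty$, considered as a function of $r=|x|$, and $\beta:=-n'/n=\phi'+c_\infty'$. Then $\phi'\ge0$, $c_\infty'\le0$ and
\begin{equation}\label{Beta}
\beta'+\frac{d-1}r\,\beta+n=\Delta\phi\quad\mbox{a.e.}
\end{equation}

\subsection{Construction of the fluxes}

Fix an orthonormal basis of $\mathrm L^2(\mathbb S^{d-1})$ made of spherical harmonics. Let $\mathcal A_0$ be the space of the functions $f$ such that $f\,n$ has zero integral and is a finite sum of terms $h(r)\,Y(x/r)$, with $h\in C_c^\infty(0,\infty)$ and $Y$ in the basis.
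\begin{lem}\label{Lem:Flux}
For any $f\in\mathcal A_0$, there is a smooth vector field $\bmm$ with compact support such that
\[
-\nabla\cdot\bmm=f\,n\quad\mbox{and}\quad\mathcal N[\bmm]:=\ird{\frac{D^2\phi\;\bmm\cdot\bmm}n}\le Q_1[f]\,.
\]
\end{lem}
\begin{proof}
To each term $h\,Y$ we associate the flux used in~\cite[Section~3.3]{Li}. It is a combination of $Y\,x/r$ and of the spherical gradient $\nabla_{\mathbb S}Y$, with radial coefficients. The eigenvalues of $D^2\phi$ are $\phi''$ in the radial direction and $\phi'/r$ in the tangential ones. Hence different terms are orthogonal for both $Q_1$ and $\mathcal N$, and we may assume that $f\,n=h\,Y$, where $Y$ has degree $\ell$.

\emph{Case $\ell\ge1$.} Let
\[
\eta(r):=\int_r^\infty s^{1-\ell}\,h(s)\,ds\,,\qquad\bmm:=\frac\eta\ell\,\nabla(r^\ell\,Y)\,,\qquad k:=2\,(\ell-1)\,,\qquad w(r):=r^{k+d-1}\,.
\]
The function $\eta$ is constant near $0$ and vanishes for $r$ large. Since $r^\ell\,Y$ is a harmonic polynomial, $\bmm$ is smooth and $\nabla\cdot\bmm=r^{\ell-1}\,\eta'\,Y=-\,h\,Y$. A direct computation shows that $G_f=Y\,r^{2-d-\ell}\int_0^rw\,\eta\,ds$, and therefore $\ird{|\nabla G_f|^2}=\ird{h\,Y\,G_f}=\int_0^\infty w\,\eta^2\,dr$. With $\chi:=\eta/n$, an integration by parts and~\eqref{Beta} give
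\[
Q_1[f]=\int_0^\infty\big((\chi'-\beta\,\chi)^2+n\,\chi^2\big)\,n\,w\,dr=\int_0^\infty\Big[\chi'^2+\Big(\Delta\phi+\frac{k\,\beta}r\Big)\,\chi^2\Big]\,n\,w\,dr\,.
\]
Since $\int_{\mathbb S^{d-1}}|\nabla_{\mathbb S}Y|^2=\ell\,(\ell+d-2)$, we also have
\[
\mathcal N[\bmm]=\int_0^\infty\Big(\phi''+\frac{\ell+d-2}\ell\,\frac{\phi'}r\Big)\,\chi^2\,n\,w\,dr\,.
\]
The function $\beta$ may change sign, so we integrate by parts once more, using $\beta\,n=-n'$:
\[
k\int_0^\infty\frac\beta r\,\chi^2\,n\,w\,dr=k\int_0^\infty\Big(\frac{2\,\chi\,\chi'}r+(k+d-2)\,\frac{\chi^2}{r^2}\Big)\,n\,w\,dr\,.
\]
There is no boundary term, because $w/r\to0$ as $r\to0$ if $k>0$. Altogether,
\[
Q_1[f]-\mathcal N[\bmm]=\int_0^\infty\Big[\Big(\chi'+\frac kr\,\chi\Big)^2+(d-2)\,\Big(\frac k{r^2}+\frac{\ell-1}\ell\,\frac{\phi'}r\Big)\,\chi^2\Big]\,n\,w\,dr\ge0\,.
\]

\emph{Case $\ell=0$.} We take $\bmm:=\nabla G_f$ and write $\bmm=n\,\chi(r)\,Y\,x/r$. Since $f\,n$ has zero integral, $\chi$ has compact support in $(0,\infty)$. Let $b:=\beta-(d-1)/r$, so that $(n\,r^{d-1})'=-\,b\,n\,r^{d-1}$. Then
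\[
Q_1[f]=\int_0^\infty\big((\chi'-b\,\chi)^2+n\,\chi^2\big)\,n\,r^{d-1}\,dr=\int_0^\infty\big(\chi'^2+(b'+n)\,\chi^2\big)\,n\,r^{d-1}\,dr\,.
\]
By~\eqref{Beta}, $b'+n=\phi''+(d-1)\,(r^{-2}-c_\infty'/r)\ge\phi''$, while $\mathcal N[\bmm]=\int_0^\infty\phi''\,\chi^2\,n\,r^{d-1}\,dr$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Radial}}

\begin{proof}[Proof of Theorem~\ref{Thm:Radial}]
The norm of $f$ in $\mathrm L^2(n\,dx)$ controls $\|f\,n\|_{\mathrm L^2}$ and $\ird{|x|\,|f|\,n}$. If $f\,n$ has zero integral, its Fourier transform is bounded by $|\xi|\ird{|x|\,|f|\,n}$. By Plancherel's formula, we get $\|\nabla G_f\|_{\mathrm L^2}\le C\,\|f\|_{\mathrm L^2(n\,dx)}$, as in~\cite[Lemma~3.1]{Li}. Hence $Q_1$ is continuous on the functions of $\mathrm L^2(n\,dx)$ with zero average, among which $\mathcal A_0$ is dense.

Let $f$ be as in the statement, and assume that the right-hand side $\mathcal B$ of~\eqref{BL} is finite. Let $f_i\in\mathcal A_0$ converge to $f$ in $\mathrm L^2(n\,dx)$, and let $\bmm_i$ be given by Lemma~\ref{Lem:Flux}. By the Cauchy--Schwarz inequality,
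\[
\ird{f_i\,f\,n}+\ird{\nabla G_{f_i}\cdot\nabla G_f}=\ird{f_i\,n\,u_f}=\ird{\bmm_i\cdot\nabla u_f}\le\sqrt{\mathcal N[\bmm_i]\,\mathcal B}\le\sqrt{Q_1[f_i]\,\mathcal B}\,.
\]
Letting $i\to+\infty$, we obtain $Q_1[f]\le\mathcal B$. Finally, $\mathcal B\le Q_2[f]/\kappa$ by~\eqref{Conv}.
\end{proof}

\section{Large time behaviour}\label{Sec:LargeTime}

\subsection{Proof of Corollary~\ref{Cor:Decay}}

\begin{proof}[Proof of Corollary~\ref{Cor:Decay}]
\emph{Step 1: decay of the free energy.} The function $y(t):=\cF[n(t)]-\cF[n_\infty]$ is nonincreasing. By~\eqref{Sol} and~\eqref{EEP}, it satisfies $\big(1+2\,\mu\,(t-s)\big)\,y(t)\le y(s)$ for $0\le s\le t$. By iteration, $y(t)\le(1+2\,\mu\,t/N)^{-N}\,y(0)$ for any $N\ge1$, which proves~\eqref{Decay}.

\emph{Step 2: transport inequality.} We adapt the Hamilton--Jacobi argument of~\cite{BGL}. Let $h$ be bounded and Lipschitz, and let $h_t(x):=\inf_y\big(h(y)+|x-y|^2/(2\,t)\big)$. This function is bounded and Lipschitz in $(t,x)$, it solves $\partial_th_t=-\frac12\,|\nabla h_t|^2$ a.e., and it converges uniformly to $h$ as $t\to0_+$. The function
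\[
\Lambda(t):=\min_{n\in\cX}\Big\{\cF[n]-\cF[n_\infty]-\mu\,t\ird{n\,h_t}\Big\}
\]
is Lipschitz on $(0,1]$. The minimizer $\rho_t$ is the stationary state associated with the potential $\phi-\mu\,t\,h_t$, so that $\cI[\rho_t]=\mu^2\,t^2\ird{\rho_t\,|\nabla h_t|^2}$. Since $s\mapsto\Lambda(s)+\mu\,s\ird{\rho_t\,h_s}$ is maximal at $s=t$, we have, for a.e.~$t$,
\[
t\,\Lambda'(t)=-\,\mu\,t\ird{\rho_t\,h_t}+\frac{\cI[\rho_t]}{2\,\mu}\ge\Lambda(t)
\]
by~\eqref{EEP}. Hence $\Lambda(t)/t$ is nondecreasing. Comparing $\rho_t$ with $n_\infty$ shows that $\cF[\rho_t]-\cF[n_\infty]=O(t)$, so that $\rho_t\to n_\infty$ in $\mathrm L^1(\R^d)$ as $t\to0_+$ by~\eqref{CK}. Since $\Lambda(t)/t\ge-\mu\ird{\rho_t\,h_t}$, we conclude that $\Lambda(1)\ge-\mu\ird{n_\infty\,h}$, that is,
\[
\cF[n]-\cF[n_\infty]\ge\mu\,\Big(\ird{n\,h_1}-\ird{n_\infty\,h}\Big)\quad\forall\,n\in\cX\,.
\]
The supremum over $h$ gives~\eqref{Tal}, by Kantorovich duality.

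\emph{Step 3: optimality.} For $n=n_\infty(\cdot-a\,e^{-\mu t})$, both sides of~\eqref{Tal} and of~\eqref{Decay} are equal to $\frac\mu2\,M\,|a|^2\,e^{-2\mu t}$.
\end{proof}

\subsection{Intermediate asymptotics}

Let $d=2$ and let $u$ solve~\eqref{PNP} with $\phi=0$. We define $n$ by $u(t,x)=\lambda^{-2}\,n(\log\lambda,x/\lambda)$, where $\lambda=\sqrt{1+2\,t}$. Then $n$ solves~\eqref{PNP} with $\phi=\frac12\,|x|^2$, and $n_\infty$ corresponds to the self-similar solution $u_\infty(t,x):=\lambda^{-2}\,n_\infty(x/\lambda)$. If $n$ satisfies~\eqref{Sol}, then~\eqref{Decay} and~\eqref{CK} give
\[
\|u(t,\cdot)-u_\infty(t,\cdot)\|_{\mathrm L^1(\R^2)}^2\le\frac{2\,M\,\big(\cF[n_0]-\cF[n_\infty]\big)}{1+2\,t}\quad\forall\,t\ge0\,.
\]
This is the rate found in~\cite{Li} before recentering. Here the constant is explicit, and no Gaussian decay of $n_0$ is required.

\section{Concluding remarks}

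\begin{enumerate}[label=(\arabic*)]
\item The natural statement behind our three theorems is that $\cI[n]\ge2\,\kappa\,(\cF[n]-\cF[n_\infty])$ for any potential satisfying~\eqref{Conv}. It would imply Li's conjecture, and we have neither a proof nor a counterexample. The entropy lies above its tangent along the optimal transport plan, and the Coulomb energy does so along the coupling of Proposition~\ref{Prop:Tangent}, but we do not know a single coupling which works for their sum. For the harmonic potential, Identity~\eqref{Expand} allows us to treat the two terms separately.
\item The constants in~\eqref{EEP} and~\eqref{Zero} do not depend on the mass. It would be interesting to know whether the logarithmic Sobolev constant of the particle system studied in~\cite{Rosenzweig}, restricted to symmetric observables, is likewise given by the confinement alone.
\end{enumerate}

\end{document}
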